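\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{principle}[theorem]{Principle}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\UU}{\mathcal U}
\newcommand{\BB}{\mathfrak B}
\newcommand{\defeq}{:\equiv}
\newcommand{\unit}{\mathbf 1}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\glue}{\mathsf{glue}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\leaf}{\mathsf{leaf}}
\newcommand{\node}{\mathsf{node}}
\newcommand{\Lf}{\mathsf{Lf}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\Op}{\mathsf{Op}}
\newcommand{\Sec}{\mathsf{Sec}}
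\newcommand{\Span}{\mathsf{Span}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Mor}{\mathsf{Mor}}
\newcommand{\Spl}{\mathsf{Spl}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\rt}{\mathsf{root}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{Path Spaces of Recursive Higher Inductive Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kraus and von Raumer characterized the equality types of coequalizers by a
universal property, and asked whether this extends to other higher inductive
types. We extend it to recursive ones, with arbitrary arities and without
truncation assumptions.

If every path constructor uses each recursive argument once on either side, then
paths are the runs of an initial tree automaton, which has one equivalence for
each path constructor. If arguments may be copied or discarded, the original
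induction principle remains valid exactly when no endpoint of a path constructor
is a variable.

As an application, we extend W\"arn's theorem that pushouts of sets are $1$-types
to recursive higher inductive types. No termination or confluence hypothesis is
needed.
\end{abstract}

\maketitle

\section{Introduction, Motivation, and Overview}

\subsection{Equality in Coequalizers}

In homotopy type theory~\cite{book}, the constructors of a higher inductive type
do not directly tell us what its equality types are. Kraus and von
Raumer~\cite{KvR} determined these types for the coequalizer of a relation $\sim$
on a type $A$, which has constructors $[-]$ and $\glue$.

Their theorem has two forms. Fix $a_0:A$. The \emph{initiality} form says that
$K(b)\defeq([a_0]=[b])$ is initial among families $K:A\to\UU$ with a point of
$K(a_0)$ and an equivalence $K(b)\simeq K(b')$ for each $s:b\sim b'$. The
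\emph{induction} form concerns a family $P$ over the paths $q:[a_0]=[b]$. Given
$p_0:P(\refl)$ and equivalences $\epsilon(q,s):P(q)\simeq P(q\cdot\glue(s))$, it
provides a section $\ind$ of $P$ with
\begin{equation}\label{eq:beta}
 \ind(\refl)=p_0,\qquad \ind(q\cdot\glue(s))=\epsilon(q,s)(\ind(q)).
\end{equation}

W\"arn~\cite{Warn} later described the path spaces of pushouts as sequential
colimits, and deduced that pushouts of sets are $1$-types. His construction has
been formalized by \v{S}t\v{e}pan\v{c}\'ik~\cite{Step}. All these results concern
non-recursive types. Kraus and von Raumer close their paper by asking whether the
theorem extends to all higher inductive types, or at least to a larger class.

\subsection{Recursive Higher Inductive Types}

Let $A:\UU$ and $B:A\to\UU$ be arbitrary. We call $B(a)$ the \emph{arity} of $a$.
The inductive type $\Tree$ has constructors $\leaf$ and $\node(a,t)$, for
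$t:B(a)\to\Tree$. The type of leaves of a tree is given by
\[
 \Lf(\leaf)\defeq\unit,\qquad \Lf(\node(a,t))\defeq\Sigma(b:B(a)).\Lf(t_b).
\]
A tree without leaves is \emph{closed}. For a function $f$ on a $\Sigma$-type,
write $f_b\defeq f(b,-)$. Given operations $c_a:(B(a)\to X)\to X$, a tree $t$ is
evaluated at $f:\Lf(t)\to X$ by $\leaf[f]\defeq f(\star)$ and
$\node(a,t)[f]\defeq c_a(\lambda b.\,t_b[f_b])$. For closed $t$ we write $t[\,]$.

\begin{definition}[signatures]
A \emph{signature} consists of $A$, $B$, a type $D$ and, for each $d:D$, a type
$V_d$ of variables, trees $l_d,r_d$, and labellings $\alpha:\Lf(l_d)\to V_d$ and
$\alpha':\Lf(r_d)\to V_d$. Its higher inductive type is
\[
 \begin{aligned}
 \mathsf{data}\;&H:\UU\\
 &c_a:(B(a)\to H)\to H &&(a:A)\\
 &e_d:\Pi(f:V_d\to H).\;l_d[f\alpha]=r_d[f\alpha'] &&(d:D).
 \end{aligned}
\]
The signature is \emph{linear} if all labellings are equivalences, \emph{regular}
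if they are surjective, and \emph{guarded} if no $l_d$ or $r_d$ is $\leaf$.
\end{definition}

These are the signatures of Fiore, Pitts and Steenkamp~\cite{FPS}, used without
set-truncation. Associativity, commutativity and unit laws are linear.
Distributivity is regular but not linear. Of these, only the unit laws are
unguarded. Coequalizers are the case where all $B(a)$ and $V_d$ are empty.

A \emph{displayed algebra} over $H$ is a family $M$ with two further components.
The first consists of maps
\[
 c^M_a:\Pi u.\,(\Pi b.M(u\,b))\to M(c_a u),
\]
which compose along trees to give $t^M[f,g]:M(t[f])$. The second consists of
paths $e^M_d(f,g)$ over $e_d(f)$ from $l_d^M[f\alpha,g\alpha]$ to
$r_d^M[f\alpha',g\alpha']$.

A \emph{section} is a function $\chi:\Pi x.M(x)$ with computation rules. For
points, these are paths $\theta_a(u):\chi(c_au)=c^M_a(u,\chi u)$, which compose
along trees to give $\theta_t(f):\chi(t[f])=t^M[f,\chi f]$. For paths, they say
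that changing endpoints along $\theta_{l_d}$ and $\theta_{r_d}$ turns
$\mathsf{apd}_\chi(e_d(f))$ into $e^M_d(f,\chi f)$. We specify $H$ by induction
together with uniqueness (cf.~\cite{Soj}):

\begin{principle}\label{pr:ind}
The type of sections of any displayed algebra over $H$ is contractible.
\end{principle}

\subsection{Motivation for the Main Result}

Recursion lets us apply a path constructor inside any subterm. Two such
applications may commute, giving a square, three may give a cube, and so on. A
direct presentation of the paths between trees therefore seems to need coherences
in all dimensions.

We avoid them by describing simultaneously the paths to the base point and the
paths to all of its subterms. We introduce a \emph{state} for each subterm
occurrence, and a \emph{transition} for each way of writing that subterm as a
constructor applied to other subterms.

\begin{definition}[automata]\label{def:aut}
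A \emph{transition system} is a type $S$ of states with families
$R_a:S\to(B(a)\to S)\to\UU$ of transitions. The type of \emph{runs} of a tree $t$,
with state $s$ at the root and states $\sigma:\Lf(t)\to S$ at the leaves, is
\begin{align*}
 \sem{\leaf}(s,\sigma)&\defeq(\sigma(\star)=s),\\
 \sem{\node(a,t)}(s,\sigma)&\defeq
   \Sigma(\pi:B(a)\to S).\,R_a(s,\pi)\times\Pi b.\sem{t_b}(\pi b,\sigma_b).
\end{align*}
A morphism is a map $\psi:S\to S'$ with maps
$\psi_a:R_a(s,\pi)\to R'_a(\psi s,\psi\pi)$. By recursion, it acts on runs through
maps $\psi_t$.

An \emph{automaton} for a linear signature is a transition system with equivalences
\[
 \varepsilon_d:\sem{l_d}(s,\sigma\alpha)\simeq\sem{r_d}(s,\sigma\alpha')
 \qquad(s:S,\ \sigma:V_d\to S).
\]
A \emph{simulation} is a morphism with homotopies
$\varepsilon'_d\circ\psi_{l_d}\sim\psi_{r_d}\circ\varepsilon_d$.
\end{definition}

For an associativity constructor, for example, $\varepsilon$ amounts to
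\[
 \Sigma p.\,R(s;p,z)\times R(p;x,y)\;\simeq\;\Sigma p.\,R(s;x,p)\times R(p;y,z).
\]
No coherence is imposed on $\varepsilon$, and the definition does not mention $H$.

Fix a closed tree $t_0$ and put $x_0\defeq t_0[\,]$. A \emph{pointed} automaton has
a state $s_0$ and a run $m_0:\sem{t_0}(s_0)$. Pointed simulations preserve the pair
$(s_0,m_0)$ up to a given path. As in~\cite{KvR}, \emph{initial} means that all
types of outgoing morphisms are contractible.

\begin{theorem}[paths are runs]\label{thm:main}
Assume that the signature is linear.
\begin{enumerate}[(1)]
\item In every automaton, runs extend to a family $\Run:H\to S\to\UU$ with
\[
 \Run(c_au,s)\simeq\Sigma\pi.\,R_a(s,\pi)\times\Pi b.\Run(u\,b,\pi b),
\]
in which transport along $e_d$ is given by $\varepsilon_d$.
\item There is an initial pointed automaton. In it, we have equivalences
\[
 (x=x_0)\simeq\Run(x,s_0)\qquad(x:H)
\]
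sending $\refl$ to $m_0$. In particular, $(t[\,]=x_0)\simeq\sem t(s_0)$ for every
closed tree~$t$.
\end{enumerate}
\end{theorem}

For a coequalizer the initial automaton has one state, and we recover the theorem
of Kraus and von Raumer (Remark~\ref{rem:coeq}).

\subsection{Further Contents}

Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:guarded}
drops linearity. It shows that the induction principle~\eqref{eq:beta} holds for
$H$ if and only if the signature is guarded. Section~\ref{sec:app} builds the
initial automaton from pushouts when the arities are finite. That section and
Section~\ref{sec:regular} prove the following.

\begin{theorem}[truncation]\label{thm:trunc}
Assume that the signature is guarded and regular, and that $A$, $D$ and all $B(a)$
and $V_d$ are sets. Then $H$ is a $1$-type in each of these cases:
\begin{enumerate}[(a)]
\item the signature is linear and the arities are finite;
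\item all $B(a)$ and $V_d$ have the form $\mathsf{Fin}(n)$, and $A$ and $D$ have
decidable equality;
\item the axiom of choice holds.
\end{enumerate}
In case (b), the path spaces of $H$ have decidable equality.
\end{theorem}

Neither guardedness nor regularity can be omitted (Remark~\ref{rem:sharp}).

\subsection{Summary of Contributions and Sources}

To our knowledge, the following are new:
\begin{itemize}
\item a universal property for the path spaces of all linear signatures;
\item the exact range of the original induction principle among all signatures;
\item the truncation theorem, whose case (a) contains W\"arn's theorem on pushouts
of sets.
\end{itemize}

Several ideas come from elsewhere. For word rewriting in classical topology,
Farley~\cite{Farley} showed that Squier complexes are aspherical. Guba and
Sapir~\cite{GS} described their universal covers by \emph{rooted $2$-trees}, which
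are the closest precursor of the initial automaton. Automata over operads appear
in work of Melli\`es and Zeilberger~\cite{MZ}. Our comparison of automata with
coalgebras is in the spirit of the description of culf maps by twisted arrow
categories~\cite{KS,HK}. The alternating construction in Section~\ref{sec:app}
adapts W\"arn's.

\subsection{Setting and Notation}

We work in the type theory of~\cite{book}, with $\eta$-rules for $\Pi$, $\Sigma$
and $\unit$. Function extensionality is used silently, and $q_*$ denotes transport.
Besides $H$ and pushouts, we use one indexed higher inductive type
(Definition~\ref{def:pos}), again specified by its universal property. Choice is
used only in Theorem~\ref{thm:trunc}(c). From~\cite{SvDR} we use that sequential
colimits preserve sets and commute with $\Sigma$-types and identity types, hence
with fibers and finite products.

\section{The Main Theorem: Paths as Runs}\label{sec:main}

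In this section the signature is linear. Kraus and von Raumer compare their
category with that of families over the coequalizer. We compare automata with
families over $H$ whose elements can be passed down to subterms.

\subsection{Bookkeeping for Path Constructors}

In all definitions so far, data given for each $a:A$ is extended to trees, and the
results for $l_d$ and $r_d$ are then identified. Isolating this pattern lets us do
most of the path algebra once.

\begin{definition}[systems]
A \emph{system} is a type $O$ with an element, called the unit, and operations
$(B(a)\to O)\to O$. A system \emph{over} $O$ is a family over $O$ with lifts of the
unit and the operations. Iterating gives systems with several layers.

Every tree has a \emph{value} $\langle t\rangle$, defined by recursion one layer at
a time, with $\leaf$ sent to the unit. A \emph{solution} is a family of paths
$\langle l_d\rangle=\langle r_d\rangle$. Once a solution of $O$ is fixed, a
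solution of a system over $O$ means a family of dependent paths over it.
\end{definition}

\begin{lemma}[transfer]\label{lem:transfer}
Fix a solution of $O$. Let $O'$ and $O''$ be systems over $O$, possibly with
several layers.
\begin{enumerate}[(1)]
\item If the fibers of $O'$ are contractible, so is its type of solutions.
\item A fiberwise map $\Phi:O'\to O''$ that preserves the unit and the operations up
to given paths induces a map on solutions. This map is an equivalence if $\Phi$ is.
\item Suppose $\Phi$ preserves them judgmentally, and let $Q$ be a system over
$O''$. Then solutions of $Q\circ\Phi$ over a solution $p$ of $O'$ are equivalent to
solutions of $Q$ over the image of $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a family of contractible types, all types of dependent paths are contractible.
This gives (1).

For (2), induction on $t$ gives paths
$q_t:\Phi\langle t\rangle'=\langle t\rangle''$. Apply $\Phi$ to a dependent path
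and change its endpoints along $q_{l_d}$ and $q_{r_d}$. The second step is an
equivalence, and so is the first if $\Phi$ is.

For (3), the same induction lifts $q_t$ to a dependent path between the values of
$t$ in $Q\circ\Phi$ and in $Q$. Paths over $p$ in $Q\circ\Phi$ are paths over
$\Phi(p)$ in $Q$, and we change endpoints along these lifts.
\end{proof}

Our bottom layer is always $\UU$, with unit $\unit$ and operations $\Sigma$. The
value of $t$ is $\Lf(t)$, and linearity gives a solution by univalence. Over a type
$L$ in this layer we have the following systems:
\begin{align*}
 \Op_X(L)&\defeq(L\to X)\to X,\\
 \Op_M(\varphi)&\defeq\Pi f.\,(\Pi(o:L).M(f\,o))\to M(\varphi f),\\
 \Sec(\varphi,\hat\varphi)&\defeq\Pi f.\,\chi(\varphi f)=\hat\varphi(f,\chi f),\\
 \Span(L)&\defeq S\to(L\to S)\to\UU,\\
 \Map(W,W')&\defeq\Pi s,\sigma.\,W(s,\sigma)\to W'(\psi s,\psi\sigma).
\end{align*}
Here $\varphi:\Op_H(L)$ and $\hat\varphi:\Op_M(\varphi)$, while $W,W'$ are spans for
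two transition systems. The units and operations are the clauses defining $t[-]$,
$t^M$, $\theta_t$, $\sem t$ and $\psi_t$.

The solutions of these five systems are, in order: the path constructors of an
algebra, those of a displayed algebra, the path computation rules of a section, the
equivalences of an automaton, and the homotopies of a simulation. To see this,
generalize over the two values and use univalence to assume that $\alpha$ and
$\alpha'$ are identities.

When we describe the operation for $a$, its inputs carry a superscript $b:B(a)$,
and we put $u\,b\defeq\varphi^b(f_b)$. For instance, the operation of $\Sec$ returns
\begin{equation}\label{eq:sec}
 \lambda f.\;\theta_a(u)\cdot\ap_{c^M_a(u)}(\lambda b.\,\theta^b(f_b)).
\end{equation}
We omit states from tuples when the other components determine them.

\subsection{Runs on Elements of $H$}

Fix an automaton. For $W:\Span(L)$ and $F:L\to S\to\UU$, define
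\[
 (W\bullet F)(s)\defeq\Sigma\sigma.\,W(s,\sigma)\times\Pi o.F(o,\sigma o).
\]
This is a form of Day convolution~\cite{Day}. Give $S\to\UU$ the operations
$R_a\bullet-$.

The map $W\mapsto W\bullet-$ from $\Span$ to $\Op_{S\to\UU}$ preserves the unit, by
singleton contraction. It preserves the operations because $\Pi$ distributes over
$\Sigma$. By Lemma~\ref{lem:transfer}(2), $S\to\UU$ is an algebra. Explicitly, we
get paths $\kappa_t(F):\sem t\bullet F=t[F]$, and $e_d$ is interpreted by
\begin{equation}\label{eq:kappa}
 \kappa_{l_d}^{-1}\cdot(\varepsilon_d\bullet F)\cdot\kappa_{r_d}.
\end{equation}

Principle~\ref{pr:ind} now gives $\Run:H\to S\to\UU$. The paths $\theta_a^{-1}$ give
equivalences $\gamma_a:(R_a\bullet(\Run\circ u))(s)\simeq\Run(c_au,s)$. Consider
the system
\[
 \Gamma(\varphi,W)\defeq\Pi f,s.\;(W\bullet(\Run\circ f))(s)\simeq\Run(\varphi f,s).
\]
Its unit is transport, and its operation for $a$ is given by
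\begin{equation}\label{eq:gamma}
 \gamma((m,\vec m),\vec w)\defeq
 \gamma_a\bigl(m,\lambda b.\,\gamma^b(\vec m_b,\vec w_b)\bigr).
\end{equation}

\begin{lemma}\label{lem:run}
The system $\Gamma$ has a solution over $e$ and $\varepsilon$. That is, its values
$\gamma_t$ satisfy
$e_d(f)_*\,\gamma_{l_d}(m,\vec w)=\gamma_{r_d}(\varepsilon_d m,\vec w)$.
\end{lemma}
\begin{proof}
By induction on $t$, comparing \eqref{eq:sec} with \eqref{eq:gamma}, the equivalence
$\gamma_t$ corresponds under univalence to $\kappa_t\cdot\theta_t^{-1}$. By
\eqref{eq:kappa}, the computation rule for $e_d$ reads
\[
 \kappa_{l_d}\cdot\theta_{l_d}^{-1}\cdot\ap_{\Run}(e_d(f))
 =(\varepsilon_d\bullet(\Run\circ f))\cdot\kappa_{r_d}\cdot\theta_{r_d}^{-1}.
 \qedhere
\]
\end{proof}

This proves part (1) of Theorem~\ref{thm:main}.

\subsection{Automata and Coalgebras}

\begin{definition}[coalgebras]
Let $N:H\to\UU$ be a family with maps
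$\delta_a:\Pi u.\,N(c_au)\to\Pi b.N(u\,b)$. The types
$\Pi f.\,N(\varphi f)\to\Pi o.N(f\,o)$ form a system over $\Op_H$. Its unit is the
identity, and its operations are
\[
 \delta(f,n)(b,o)\defeq\delta^b(f_b,n_b)(o),
 \qquad\text{where } n_b\defeq\delta_a(u,n)(b).
\]
A \emph{coalgebra} is such a family with a solution of this system.

A \emph{morphism} of coalgebras consists of a fiberwise map $k:N\to N'$, paths
$\delta'_a(u,kn)=k\circ\delta_a(u,n)$, and a solution of the system
\[
 \Mor(\delta,\delta')\defeq\Pi f,n.\;\delta'(f,kn)=k\circ\delta(f,n).
\]
The unit of $\Mor$ is $\refl$, and its operations paste commuting squares.
\end{definition}

\subsubsection*{The automaton $\El(N)$ of a coalgebra}
Its states are $S\defeq\Sigma h.N(h)$. Given $(\varphi,\delta)$, put
\[
 \partial(f,n)\defeq\bigl((\varphi f,n),\;\lambda o.(f\,o,\delta(f,n)(o))\bigr)
 \;:\;S\times(L\to S).
\]
A \emph{parametrization} of a span $W$ is a function $j:\Pi f,n.\,W(\partial(f,n))$
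such that the induced map $\Sigma f.N(\varphi f)\to\Sigma s,\sigma.W(s,\sigma)$ is
an equivalence. By univalence, the type of pairs $(W,j)$ is contractible, with
center the family of fibers of $\partial$. Let $(R_a,j_a)$ be this pair for
$(c_a,\delta_a)$.

Parametrizations form a system. The unit is $\refl$, and the operations are
\begin{equation}\label{eq:j}
 j(f,n)\defeq\bigl(j_a(u,n),\;\lambda b.\,j^b(f_b,n_b)\bigr).
\end{equation}
To check that \eqref{eq:j} is a parametrization, note that $j^b$ gives
$\Sigma\sigma.W^b((h,n),\sigma)\simeq\Sigma g.\,\varphi^bg=h$. The total space of the
composite span is therefore
\[
 \Sigma u.\,N(c_au)\times\Pi b.\Sigma g.(\varphi^bg=u\,b)
 \;\simeq\;\Sigma f.\,N(c_a(\lambda b.\varphi^bf_b)),
\]
and the map from right to left is the one induced by \eqref{eq:j}.

By Lemma~\ref{lem:transfer}(1), the system of pairs $(W,j)$ has a solution. Its
first component makes $(S,R)$ an automaton $\El(N)$.

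\subsubsection*{The coalgebra $N_\BB$ of an automaton}
Let $\BB$ be an automaton with states $S'$ and spans $W'$. Put
$N_\BB(h)\defeq\Sigma s.\Run(h,s)$. Given $(\varphi,W',\gamma)$, an element
$n'=(s,w)$ of $N_\BB(\varphi f)$, and a family $y=(\sigma,\vec w)$ in
$\Pi o.N_\BB(f\,o)$, define the type of \emph{splittings}
\[
 \Spl(f,n',y)\defeq\Sigma(m:W'(s,\sigma)).\;w=\gamma(m,\vec w).
\]

Splittings compose. Suppose $(m,q)$ splits $n'$ into $y$ over $a$, and each
$(m^b,q^b)$ splits $y\,b$ into $z_b$. By \eqref{eq:gamma},
\begin{equation}\label{eq:split}
 \bigl((m,\lambda b.m^b),\;q\cdot\ap_{\gamma_a(m,-)}(\lambda b.q^b)\bigr)
\end{equation}
splits $n'$ into $z$. The unit splitting is $(\refl,\refl)$.

The type $\Sigma y.\Spl(f,n',y)$ is a fiber of $\gamma$, so it is contractible.
Hence the pairs
\[
 \delta':\Pi f.\,N_\BB(\varphi f)\to\Pi o.N_\BB(f\,o),\qquad
 \eta:\Pi f,n'.\,\Spl(f,n',\delta'(f,n'))
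\]
form a contractible type. Let $(\delta'_a,\eta_a)$ be its center for
$(c_a,R'_a,\gamma_a)$. These pairs form a system, in which $\eta$ is composed by
\eqref{eq:split}. Lemmas~\ref{lem:run} and~\ref{lem:transfer}(1) give a solution,
and its first component makes $N_\BB$ a coalgebra.

\medskip
The next lemma is the core of the proof.

\begin{lemma}\label{lem:adj}
Simulations $\El(N)\to\BB$ are equivalent to morphisms $N\to N_\BB$. The morphism
corresponding to $\psi$ sends $n:N(h)$ to a pair $(\psi(h,n),\rho(n))$, where
\begin{equation}\label{eq:rho}
 \rho(n)=\gamma_t\bigl(\psi_t(j_t(f,n)),\;\rho\circ\delta_t(f,n)\bigr)
 \qquad\text{for } n:N(t[f]).
\end{equation}
The same equation holds with $a:A$ in place of the tree $t$.
\end{lemma}
\begin{proof}
We work over the system of tuples
$(L,\varphi,\delta,W,j,W',\gamma,\delta',\eta)$, with the solutions constructed
above. Fix a map $\psi$ on states. We transform the remaining data of a simulation
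in three steps.

\emph{Step 1: restrict along $j$.} Put
$T\defeq\Pi f,n.\,W'(\psi\,\partial(f,n))$, where $\psi$ is applied to all states.
Precomposition with $j$ is an equivalence $\Map(W,W')\simeq T$. In particular, the
maps $\psi_a$ correspond to elements $\tau_a$.

These make $T$ a system, with unit $\refl$ and with operations given by
\eqref{eq:j} for $\tau$ in place of $j$. Precomposition preserves the unit and the
operations. By Lemma~\ref{lem:transfer}(2), the data amount to the $\tau_a$ and a
solution of $T$.

\emph{Step 2: adjoin $\rho$.} Let $M(h)\defeq\Pi(n:N(h)).\Run(h,\psi(h,n))$. Define
$\Phi(\tau):\Op_M(\varphi)$ by
\[
 \Phi(\tau)(f,g)(n)\defeq
 \gamma\bigl(\tau(f,n),\;\lambda o.\,g(o)(\delta(f,n)(o))\bigr),
\]
and put $c^M_a\defeq\Phi(\tau_a)$. We regard $\Phi$ as a map, over $(L,\varphi)$,
defined on all the remaining layers. Unfolding \eqref{eq:gamma} and \eqref{eq:j}
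shows that it preserves the unit and the operations judgmentally. So the solution of
$T$ makes $M$ a displayed algebra.

By Principle~\ref{pr:ind}, we may add a section $(\rho,\theta)$ of $M$ to the data.
Its computation rules give \eqref{eq:rho}. By Lemma~\ref{lem:transfer}(3), the data
now consist of $\rho$, the pairs $(\tau_a,\theta_a)$, and a solution of the system
with fibers
\[
 \Sigma(\tau:T).\,\Sec(\varphi,\Phi(\tau)).
\]
Write $k\defeq(\psi,\rho):N\to N_\BB$. Distributing $\Pi$ over $\Sigma$ identifies
this fiber with
\begin{equation}\label{eq:middle}
 \Pi f,n.\;\Spl(f,kn,k\circ\delta(f,n)).
\end{equation}
Evaluating the path \eqref{eq:sec} at $n$ gives the path in \eqref{eq:split}. Thus
the unit and the operations become the unit splitting and composition of splittings.

\emph{Step 3: contract the splittings.} The map $q\mapsto q_*\eta(f,n')$ is an
equivalence
\[
 (\delta'(f,n')=y)\simeq\Spl(f,n',y),
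\]
since both sides have contractible total space over $y$. It gives an equivalence
from $\Mor(\delta,\delta')$ to \eqref{eq:middle}. In particular, the pairs
$(\tau_a,\theta_a)$ correspond to the paths required of a morphism for each $a$.

This equivalence preserves the unit. For the operations, we compare pasting with
\eqref{eq:split} for arbitrary $n',y,z$ and paths $q:\delta'_a(u,n')=y$ and
$q^b:{\delta'}^b(f_b,y\,b)=z_b$. By path induction, all these paths are $\refl$. Both
sides are then the composite of $\eta_a$ with the $\eta^b$. By
Lemma~\ref{lem:transfer}(2), the data are those of a morphism with underlying
map~$k$.
\end{proof}

Applying the lemma to the identity simulation of $\El(N)$ gives a run
$\rho(n):\Run(h,(h,n))$ for each $n:N(h)$.

\begin{lemma}\label{lem:paths}
In $\El(N)$, the map $(x=h)\to\Run(x,(h,n))$ sending $\refl$ to $\rho(n)$ is an
equivalence for all $x$, $h$ and $n$.
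\end{lemma}
\begin{proof}
Fix $x$ and pass to total spaces over $(h,n)$. The claim becomes that
$k:N(x)\to\Sigma s.\Run(x,s)$ is an equivalence. This is a proposition, so it
suffices to prove it for $c_au$, assuming it for each $u\,b$. We have
\begin{align*}
 N(c_au)&\simeq\Sigma u'.\Sigma(n:N(c_au')).\,\Pi b.(u\,b=u'b)\\
 &\simeq\Sigma u'.\Sigma(n:N(c_au')).\,
     \Pi b.\Run\bigl(u\,b,(u'b,\delta_a(u',n)(b))\bigr)\\
 &\simeq\Sigma s,\pi.\,R_a(s,\pi)\times\Pi b.\Run(u\,b,\pi b)\\
 &\simeq\Sigma s.\Run(c_au,s).
\end{align*}
The steps use singleton contraction, the hypothesis, $j_a$ and $\gamma_a$. The
composite sends $n$ to the state $(c_au,n)$ with the run
$\gamma_a(j_a(u,n),\rho\circ\delta_a(u,n))$. By \eqref{eq:rho}, this is $k(n)$.
\end{proof}

\subsection{The Initial Automaton}

\begin{definition}[positions]\label{def:pos}
Let $\Pos$ be the coalgebra freely generated by a point $\rt:\Pos(x_0)$. It is the
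indexed higher inductive type with point constructors $\rt$ and $\delta_a$, and with
a solution as its path constructors. Its universal property says that evaluation at
$\rt$ is an equivalence from morphisms $\Pos\to N$ to $N(x_0)$.
\end{definition}

An element of $\Pos(h)$ should be read as an occurrence of $h$ inside $x_0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Point $\El(\Pos)$ by $s_0\defeq(x_0,\rt)$ and $m_0\defeq j_{t_0}(\rt)$. For any
automaton $\BB$, Lemma~\ref{lem:adj}, Definition~\ref{def:pos} and $\gamma_{t_0}$ give
\[
 (\text{simulations }\El(\Pos)\to\BB)\simeq\Sigma s.\Run(x_0,s)
 \simeq\Sigma s.\sem{t_0}(s).
\]
By \eqref{eq:rho}, the composite sends $\psi$ to $(\psi s_0,\psi_{t_0}m_0)$. Its
fibers are the types of pointed simulations, so $\El(\Pos)$ is initial.
Lemma~\ref{lem:paths} gives $(x=x_0)\simeq\Run(x,s_0)$. By \eqref{eq:rho} again,
$\refl$ is sent to $\gamma_{t_0}(m_0)$.

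It remains to see that any two initial pointed automata are equal. Pointed
simulations compose, so there is one between them which is invertible on states and
transitions. By univalence, we may take it to be the identity there. Its remaining
components then identify the equivalences $\varepsilon_d$ and the points.
\end{proof}

\begin{remark}\label{rem:coeq}
For a coequalizer, a coalgebra is just a family over $H$, so $\Pos(h)$ is $(x_0=h)$.
Then $\El(\Pos)$ has a contractible type of states, $R_b$ is $([a_0]=[b])$, and
$\varepsilon$ is concatenation with $\glue$. Pointed automata with one state are the
pointed families of~\cite{KvR}, and pointed simulations are their morphisms. We thus
recover the initiality theorem of~\cite{KvR}.
\end{remark}

\section{Equality in Guarded Higher Inductive Types}\label{sec:guarded}

We now allow any signature and ask when the principle~\eqref{eq:beta} holds as it
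stands. The role of $[-]$ is played by
\[
 c:\hat A\to H,\qquad \hat A\defeq\Sigma(a:A).\,B(a)\to H.
\]

A \emph{head} of $t[f]$ is a pair $(u,p)$ with $u:\hat A$ and $p:c(u)=t[f]$. If
$t\equiv\node(a,t')$, we admit only the evident head
$((a,\lambda b.t'_b[f_b]),\refl)$. If $t$ is a leaf, we admit every pair. A
\emph{step} $s$ from $u$ to $u'$ consists of $d$, $f$, and heads $(u,p)$ and
$(u',p')$ of the two endpoints of $e_d(f)$. Put
\[
 \glue(s)\defeq p\cdot e_d(f)\cdot p'^{-1}:c(u)=c(u').
\]

\begin{theorem}[induction for equality]\label{thm:guarded}
For any signature and any $u_0:\hat A$, the following are equivalent.
\begin{enumerate}[(i)]
\item The signature is guarded.
\item Let $P$ be any family over the paths $q:c(u_0)=c(u)$, for $u:\hat A$. Given
$p_0:P(\refl)$ and equivalences $\epsilon(q,s):P(q)\simeq P(q\cdot\glue(s))$ for all
steps $s$ from $u$, there is a section $\ind$ of $P$ satisfying \eqref{eq:beta}.
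\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i). A step is then just a pair $(d,f)$. We show that $c$ and $e$ exhibit $H$
as the coequalizer of
\begin{equation}\label{eq:lambek}
 \Sigma(d:D).\,(V_d\to H)\;\rightrightarrows\;\hat A .
\end{equation}
This is a version of Lambek's lemma, and (ii) follows from it by the induction form
of the theorem of~\cite{KvR}.

Let $M$ be a family over $H$, and let $(k,k')$ be a dependent cocone. That is,
$k:\Pi u.M(c(u))$, and $k'(d,f)$ is a path over $e_d(f)$ between the values of $k$ at
the two heads. Put $c^M_a(u,g)\defeq k(a,u)$. For a node $t$, the element $t^M[f,g]$
is then the value of $k$ at the head. Hence $e^M_d(f,g)\defeq k'(d,f)$ is well typed,
and $M$ is a displayed algebra.

Since $c^M_a(u)$ is constant, the second factor in \eqref{eq:sec} is trivial. For a
node $t$, the path $\theta_t$ is therefore $\theta_a$ at the head. So the type of
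sections of $M$ is the fiber over $(k,k')$ of the map from $\Pi x.M(x)$ to dependent
cocones. By Principle~\ref{pr:ind} that map is an equivalence, as required.

Conversely, assume (ii), and suppose that $r_d$ is a leaf. The case of $l_d$ is
symmetric. Let $f$ be constant at $c(u_0)$. Choose a head $(u,p)$ of the left
endpoint, taking $(u_0,\refl)$ if $l_d$ is also a leaf. Then $(u,p\cdot e_d(f))$ is a
head of the right endpoint. The resulting step $s$ from $u$ to $u$ has
$\glue(s)=\refl$.

Let $P$ be constantly the booleans, and let each $\epsilon(q,s)$ be negation. For
$q\defeq(p\cdot e_d(f))^{-1}$, equation \eqref{eq:beta} gives
$\ind(q)=\neg\,\ind(q)$, a contradiction.
\end{proof}

Theorem~\ref{thm:guarded} allows copying and discarding, but its index type $\hat A$
refers to $H$. Theorem~\ref{thm:main} has no such dependency, and it also applies to
unguarded equations.

\section{First Applications}\label{sec:app}

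In this section the signature is linear and each $B(a)$ is a finite set.

\subsection{A Zigzag Construction}\label{sec:zigzag}

We can present a transition system $G$ by its type $S$ of states and its total type
$T$ of transitions. Each transition has a label $a:A$, a source, and a $B(a)$-indexed
family of successors. Pushouts and sequential colimits of transition systems are
computed separately on $S$ and $T$. The label of a transition in the colimit is
defined by recursion, and its source and successors by induction.

For a tree $t$, let $\Delta t$ have a state for each node or leaf, and a transition
for each node. By induction on $t$, morphisms $\Delta t\to G$ are equivalent to
$\Sigma s,\sigma.\sem t(s,\sigma)$. Define the type of left \emph{matches} by
\[
 M^l(G)\defeq\Sigma d,s,\sigma.\,\sem{l_d}(s,\sigma\alpha).
\]
Define $M^r(G)$ in the same way. Let $M(G)$ be the type of pairs of a left and a
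right match with the same $(d,s,\sigma)$.

A \emph{partial automaton} $Y$ is a transition system $G$ with a map $C\to M(G)$. We
write $p^l:C\to M^l(G)$ and $p^r:C\to M^r(G)$ for its two legs. If both legs are
equivalences, $Y$ is an automaton with $\varepsilon\defeq p^r\circ(p^l)^{-1}$. A
\emph{map} from $Y$ to an automaton $\BB$ is a morphism $g:G\to\BB$ with paths
$\varepsilon(g(p^lk))=g(p^rk)$ between runs, for $k:C$. If $Y$ is an automaton, this
is a simulation.

The \emph{left completion} $Y'$ supplies a right match for every left match. For a
type $X$ over $M^l(G)$, form $G[X]$ by attaching a copy of $\Delta r_d$ for each
$x:X$. The root and the leaves are attached at the states $s$ and $\sigma\alpha'$ of
$x$. The legs give morphisms $G[C]\to G[M^l(G)]$ and $G[C]\to G$. Let $G'$ be their
pushout.

Write $m^*$ for the right match in $G'$ given by the copy attached for $m$. Put
$C'\defeq M^l(G)$, with $m$ sent to the pair $(m,m^*)$. The map $p^l:C\to C'$ lies
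over $M(G)\to M(G')$, by the path constructor of the pushout. The right completion is
symmetric.

\begin{theorem}\label{thm:zigzag}
Start with $Y_0\defeq(\Delta t_0,\mathbf 0)$ and alternate left and right
completions. The sequential colimit $Y_\infty$ is the initial pointed automaton.
\end{theorem}
\begin{proof}
A map from a left completion $Y'$ to $\BB$ consists of:
\begin{itemize}
\item a morphism $g:G\to\BB$;
\item for each $m:M^l(G)$, a run $z(m)$ of $r_d$ and a path $\varepsilon(gm)=z(m)$;
\item for each $k:C$, a path $z(p^lk)=g(p^rk)$.
\end{itemize}
The second item is contractible. Hence restriction to $Y$ is an equivalence, and the
same holds for right completions. Maps $Y_\infty\to\BB$ form the limit of a tower of
such equivalences. They are therefore equivalent to maps $Y_0\to\BB$, that is, to
$\Sigma s.\sem{t_0}(s)$.

It remains to show that the legs of $Y_\infty$ are equivalences. Runs are built from
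$\Sigma$-types, identity types and finite products. So $M^l$ commutes with sequential
colimits, and each fiber of $p^l_\infty$ is a colimit of fibers of the maps $p^l_n$.

At a left completion, $C_n\to C_{n+1}$ is $p^l_n$, and $p^l_{n+1}$ is the map
$M^l(G_n)\to M^l(G_{n+1})$. The induced map out of the fiber over $m$ thus factors
through the contractible type $\Sigma m'.(m'=m)$. This happens infinitely often, so
the colimit is contractible. The right leg is treated in the same way.
\end{proof}

\subsection{Truncation Levels}

\begin{lemma}\label{lem:sets}
Let $W$ be the pushout of maps of sets $f:C\to X$ and $i:C\to Y$, with $i$ injective.
Then $W$ is a set and $\mathsf{inl}:X\to W$ is injective. If
$\mathsf{inr}(y_0)=\mathsf{inr}(y)$, then $y_0=y$ or both points lie in the image
of~$i$.
\end{lemma}
\begin{proof}
Embeddings are stable under pushout (Finster; see~\cite{KvR}). This handles
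$\mathsf{inl}$ and the loop spaces at its values.

Fix $y_0$ and let $p$ be the proposition $i^{-1}(y_0)$. Put
$Z(y)\defeq\Sigma(c:p)(c':i^{-1}(y)).\,fc=fc'$. Define a family of propositions over
$W$ by
\[
 K(\mathsf{inl}\,x)\defeq\Sigma(c:p).\,fc=x,\qquad
 K(\mathsf{inr}\,y)\defeq(y_0=y)\vee Z(y).
\]
The two clauses agree over $C$. Disjunction of propositions is their join, so
$\Sigma y.K(\mathsf{inr}\,y)$ is the pushout $\Sigma Z\sqcup^p\unit$. By flattening,
the total space of $K$ is
\[
 p\sqcup^{\Sigma Z}(\Sigma Z\sqcup^p\unit)\simeq p\sqcup^p\unit\simeq\unit.
\]
Hence $K(w)\simeq(\mathsf{inr}\,y_0=w)$, which gives the remaining claims.
\end{proof}

The next statement includes Theorem~\ref{thm:trunc}(a).

\begin{theorem}\label{thm:ntype}
Let the signature be linear and guarded, with finite arities. Suppose the fibers of
$l,r:D\to\Tree$ are sets. If $A$ is an $n$-type with $n\ge1$, then so is $H$.
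\end{theorem}
\begin{proof}
First consider any $G$ for which $S$ and $T$ are sets. An element of
$U(s)\defeq\Sigma t,\sigma.\sem t(s,\sigma)$ is either a leaf, or a transition out of
$s$ with an element of $U$ at each successor. By induction on $t$, all loop spaces of
$U(s)$ are contractible. So $U(s)$ is a set. The type $M^l(G)$ is the pullback of
$\Sigma s.U(s)\to\Tree$ along $l$, so it is a set too. The same holds for $M^r(G)$.

We claim that in every $Y_k$ the types $S,T$ are sets and both legs are embeddings.
This holds for $Y_0$. Consider a left completion. Since $r_d$ is not a leaf, $T'$ is
the pushout of
\[
 T\longleftarrow\Sigma(k:C).\mathsf{Nodes}(r_d)\longrightarrow
 \Sigma(m:M^l(G)).\mathsf{Nodes}(r_d),
\]
where $d$ is the equation belonging to $k$ or $m$. The type $S'$ is the analogous
pushout with non-root nodes. By Lemma~\ref{lem:sets}, $S'$ and $T'$ are sets into
which $S$ and $T$ embed. The matches of $G$ therefore embed into those of $G'$. In
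particular, the new left leg is an embedding.

For the right leg, suppose $m_1^*=m_2^*$. Their root transitions are equal. By
Lemma~\ref{lem:sets}, either $m_1=m_2$, or $m_1=p^lk_1$ and $m_2=p^lk_2$ for some
$k_1,k_2:C$. In the second case $p^rk_1=p^rk_2$, so $k_1=k_2$ and again $m_1=m_2$.
This proves the claim.

It follows that $S$ and $T$ are sets in $Y_\infty$. For closed $t$,
Theorems~\ref{thm:main} and~\ref{thm:zigzag} identify $(t[\,]=t_0[\,])$ with a fiber
of $U(s_0)\to\Tree$. The domain is a set. The codomain is a W-type with shapes
$\unit+A$, hence an $n$-type. So the fiber is an $(n-1)$-type. Finally, by induction
and finite choice, every element of $H$ is merely the value of a closed tree.
\end{proof}

For example, start from an arbitrary set and freely add a binary operation with an
associator and a commutator. The result is a $1$-type, although no truncation was
imposed.

\section{Path Constructors That Copy Their Arguments}\label{sec:regular}

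We prove cases (b) and (c) of Theorem~\ref{thm:trunc}. If an equation copies a
variable, runs of its two sides inspect that variable a different number of times. We
therefore let a transition inspect each argument several times, as in an alternating
automaton. We then exhibit each path space as a retract of a set of runs.

In case (b), let $\kappa\defeq\omega$. In case (c), let $\kappa$ be an infinite
regular cardinal larger than every $B(a)$. In both cases we can choose sections of all
labellings. Fix a closed tree $t_0$ with value $x_0$.

\subsection{Rules and Patterns}

We construct a set $S$ of states and a set of \emph{rules}. A rule has a label $a:A$
and a source state. For each $b:B(a)$ it has a family $(s_{b,i})_i$ of successor
states, indexed by a nonzero ordinal below $\kappa$.

We define the \emph{patterns} of a tree at a state, together with their
\emph{threads}. Each thread $\vartheta$ has a leaf $o_\vartheta$ and a state
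$s_\vartheta$.
\begin{itemize}
\item The tree $\leaf$ has one pattern at $s$. It has one thread, with state $s$.
\item A pattern of $\node(a,t)$ at $s$ is a rule with label $a$ and source $s$,
together with a pattern of $t_b$ at each $s_{b,i}$. Its threads are the disjoint union
of their threads.
\end{itemize}
A pattern involves fewer than $\kappa$ rules and threads. Every leaf carries at least
one thread.

Let $(t,\alpha)$ denote either side of an equation $d$, and $(t',\alpha')$ the other
side. Write $e(f):t[f\alpha]=t'[f\alpha']$ for $e_d(f)$ or its inverse. Let $m$ be a
pattern of $t$ at $s$. For $v:V_d$, let $I_v$ be the set of threads of $m$ whose leaf
is labelled $v$. By regularity it is nonempty, and we enumerate it by an ordinal.

The \emph{copy for $m$} adds a new rule for each node of $t'$, with the label of that
node. The rule of the root has source $s$. Every other node receives a new state as
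the source of its rule. If the $b$-th child of a node is a node, its state is the only
successor in position $b$. If the child is a leaf labelled $v$, the successors are
$(s_\vartheta)_{\vartheta:I_v}$. These rules form a pattern $m^*$ of $t'$ at $s$. Its
threads are the pairs $(o,\vartheta)$ with $o:\Lf(t')$ and $\vartheta:I_{\alpha'o}$.

At stage $0$, take a state and a rule for each node of $t_0$ in the same way, and call
the state of the root $s_0$. At each later stage below $\kappa$, add a copy for every
equation, side and available pattern not yet treated. Since $\kappa$ is regular, every
pattern of every side in the union receives exactly one copy.

In case (b), this is a recursion on natural numbers that produces finite data over $A$
and $D$. Threads are ordered from left to right. States, rules and patterns then have
decidable equality.

\subsection{Interpreting the Rules in $H$}

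Every state $s$ was created as the source of one rule, its \emph{defining rule}. The
successors of that rule belong to earlier stages or to children in the same tree. So we
can define, by well-founded recursion,
\[
 \Val(s,x)\defeq\Sigma(u:B(a)\to H).\,(c_au=x)\times\Pi b,i.\,\Val(s_{b,i},u\,b),
\]
where $a$ and $s_{b,i}$ come from the defining rule. The same recursion, using the
first successor in each position, gives points
$x_s\defeq c_a(\lambda b.\,x_{s_{b,0}})$ and maps
\begin{equation}\label{eq:center}
 \Val(s,x)\to(x=x_s).
\end{equation}

An \emph{interpretation} of a rule with label $a$ and source $s$ is a function
\[
 \zeta:\Pi u.\,(\Pi b,i.\Val(s_{b,i},u\,b))\to\Val(s,c_au).
\]
Along a pattern $m$ of $t$ at $s$, interpretations compose to give
\[
 \zeta_m:\Pi f.\,(\Pi\vartheta.\Val(s_\vartheta,f\,o_\vartheta))\to\Val(s,t[f]).
\]

\begin{lemma}\label{lem:zeta}
The rules have interpretations such that, for every pattern $m$ of a side of an
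equation, and all $f:V_d\to H$ and $y$,
\begin{equation}\label{eq:zeta}
 \zeta_{m^*}\bigl(f\alpha',\lambda(o,\vartheta).y_\vartheta\bigr)
 =e(f)_*\,\zeta_m(f\alpha,y).
\end{equation}
\end{lemma}
\begin{proof}
Interpret each defining rule by $(u,y)\mapsto(u,\refl,y)$. Every other rule is the
root of the copy for some $m$. We interpret these by recursion on the stage, so
$\zeta_m$ is already defined. Put
\[
 E_v\defeq\Sigma(x:H).\,\Pi(\vartheta:I_v).\Val(s_\vartheta,x).
\]
The arguments of $\zeta_{m^*}$ form the type $\Pi(o:\Lf(t')).E_{\alpha'o}$.

The interpretation of a defining rule with source $s'$ induces an equivalence from its
type of arguments to $\Sigma x.\Val(s',x)$. All non-root rules of $m^*$ are defining
rules. Hence $\zeta_{m^*}$ is the interpretation of the root rule, precomposed with an
equivalence. We may therefore prescribe $\zeta_{m^*}$ freely.

The pairs $(f,y)$ in \eqref{eq:zeta} are the elements $z:\Pi v.E_v$. Write $Z(z)$ for
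the right-hand side of \eqref{eq:zeta}. We must extend $Z$ along $z\mapsto z\alpha'$.

Applying \eqref{eq:center} at the first thread of $I_v$ gives, for each $w:E_v$, a
path $k(w)$ from $\mathsf{pr}_1w$ to a point that does not depend on $w$. Put
\[
 p(w,w')\defeq k(w)\cdot k(w')^{-1}:\mathsf{pr}_1w=\mathsf{pr}_1w'.
\]
Given $w:\Pi o.E_{\alpha'o}$, restrict it along the chosen section of $\alpha'$ to
obtain $z:\Pi v.E_v$. Define $\zeta_{m^*}(w)$ by transporting $Z(z)$ along the paths
$p(z_{\alpha'o},w_o)$. If $w$ has the form $z\alpha'$, its restriction equals $z$, and
all these paths equal $\refl$. This proves \eqref{eq:zeta}.
\end{proof}

\subsection{A Family of Sets over $H$}

\begin{proof}[Proof of Theorem~\ref{thm:trunc}(b) and (c)]
Let $M(x)$ be the type of pairs $(F,\nu)$, where $F$ is a family of sets over $S$ and
$\nu:\Pi s.\,F(s)\to\Val(s,x)$. In case (b), require each $F(s)$ to have decidable
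equality. We make $M$ a displayed algebra.

Given $(F_b,\nu_b):M(u\,b)$, let $F(s)$ consist of the rules with label $a$ and source
$s$, each paired with an element $w:\Pi b,i.F_b(s_{b,i})$. Let $\nu$ apply the maps
$\nu_b$ to $w$, and then apply the interpretation of the rule. This defines $c^M_a$.
By induction on $t$, the operation $t^M$ sends $(F_o,\nu_o)_o$ to the sets
\[
 \Sigma(m\text{ a pattern of $t$ at }s).\;\Pi\vartheta.F_{o_\vartheta}(s_\vartheta),
\]
with the map $(m,w)\mapsto\zeta_m(f,\nu w)$.

Now fix $d$, a map $f:V_d\to H$, elements of $M(f\,v)$ for all $v$, and a state $s$.
Let $X$ and $Y$ be the sets obtained at $s$ from the two sides of $d$, with maps
$\nu_X$ and $\nu_Y$. The formula
\[
 (m,w)\mapsto\bigl(m^*,\lambda(o,\vartheta).w_\vartheta\bigr)
\]
defines maps $i:X\to Y$ and $j:Y\to X$. Both are injective: the root rule of $m^*$
determines $m$, and by regularity every $w_\vartheta$ is retained. By
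Lemma~\ref{lem:zeta},
\begin{equation}\label{eq:ij}
 \nu_Y\circ i\sim e_d(f)_*\circ\nu_X,\qquad e_d(f)_*\circ\nu_X\circ j\sim\nu_Y.
\end{equation}

We apply the Cantor--Schr\"oder--Bernstein construction. Starting from $\xi:X$, take
preimages under $j$ and $i$ alternately for as long as they exist. In case (c), their
existence is decidable by excluded middle. In case (b), we check that the pattern is
$m^*$ for the $m$ recorded in its root rule, with the right equation and side. We then
check finitely many equalities between the entries of $w$.

Each preimage has a root rule from a strictly earlier stage, so the process stops. Put
$h(\xi)\defeq i(\xi)$ if it stops in $X$, and $h(\xi)\defeq j^{-1}(\xi)$ otherwise.
Then $h:X\to Y$ is a bijection. In either case, \eqref{eq:ij} gives
$\nu_Y(h\,\xi)=e_d(f)_*\nu_X(\xi)$. By univalence, these bijections define the
dependent path $e^M_d$.

Principle~\ref{pr:ind} gives a section $x\mapsto(F_x,\nu_x)$. The rules of stage $0$
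form a pattern of $t_0$ without threads, so $F_{x_0}(s_0)$ has an element. Transport
of this element, followed by $\nu_x$ and \eqref{eq:center}, gives maps
\[
 (x=x_0)\longrightarrow F_x(s_0)\longrightarrow(x=x_{s_0}).
\]
The composite is a fiberwise map between families with contractible total spaces, so
it is an equivalence. Thus $(x=x_0)$ is a retract of the set $F_x(s_0)$. In case (b),
it inherits decidable equality.

This holds for every closed $t_0$. So for each $x$, the closed trees $t$ with a path
$x=t[\,]$ form a set. By induction on $x$, using finite choice in case (b) and choice
in case (c), this set is merely inhabited. The conclusions are propositions, so they
hold for all path spaces of $H$.
\end{proof}

For example, any finite signature whose equations are associativity, commutativity,
distributivity or self-distributivity laws generates a $1$-type. Equality of paths in
that type is decidable.

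\begin{remark}\label{rem:sharp}
Both hypotheses of Theorem~\ref{thm:trunc} are needed, even when the only point
constructor is a constant $k$.

The constructor $\Pi x.\,x=x$ is linear but unguarded. A loop at the identity of $H$
is the same as a map $\mathbb S^1\to(H\to H)$ sending the base point to the identity.
So $H$ is the James construction on $\mathbb S^1$, which is equivalent to
$\Omega\mathbb S^2$~\cite{Bru}. Hence $\pi_2(H)=\mathbb Z$.

The constructor $\Pi x.\,k=k$ is guarded but not regular. By \eqref{eq:lambek}, $H$ is
the suspension of $H+\unit$. Since $H$ has a point, $\mathbb S^0$ is a retract of
$H+\unit$. So $\mathbb S^1$ is a retract of $H$, and hence of $H+\unit$. Suspending
again shows that $\mathbb S^2$ is a retract of $H$.
\end{remark}

\section{Final Remarks}

We have answered the question of Kraus and von Raumer for linear signatures and for
guarded signatures. In both cases the description of the path spaces needs one
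equivalence per path constructor and no further coherence.

The question for all higher inductive types remains open. We have not treated
recursive constructors for paths of dimension two or more. For signatures that are
neither linear nor guarded, we have only the negative half of
Theorem~\ref{thm:guarded}. For unguarded linear signatures, Theorem~\ref{thm:main}
holds, but the states may carry higher structure of their own. We also do not know
whether Theorem~\ref{thm:trunc} holds without any of the assumptions (a)--(c). The
proofs have not been formalized.

\end{document}
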